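\documentclass[aps,prl,amsmath,amssymb,twocolumn,10pt]{revtex4-2}
\usepackage{bm}
\newcommand{\Ot}{\tilde O}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mix}{\mathrm{mix}}

\begin{document}
\title{Retrieving the Full Metrological Information of Frequency-Disordered Squeezed Spin States with a Fixed Collective Readout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local frequency disorder breaks the permutation symmetry of a twisted spin ensemble, so a collective readout may miss part of its quantum Fisher information (QFI).
We analyze $N$ exchange-coupled spins whose Gaussian frequency spread is $r$ times the pair coupling.
For $r\le N^\beta$ with any fixed $\beta<5/6$, we prove that one explicit, disorder-independent dipole--quadrupole observable asymptotically attains the QFI at the standard squeezing time.
This QFI keeps its disorder-free value $3^{1/3}N^{5/3}$.
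If the offsets change between shots and are not recorded, the same observable is again asymptotically optimal among all measurements, and the information is divided by $1+3^{1/3}r^2N^{-4/3}$.
At a later time, a dipole readout attains the disorder-averaged QFI with Heisenberg scaling for every $\beta<3/4$.
These results extend numerical evidence for up to 17 spins to exact large-$N$ laws with matching upper bounds.
\end{abstract}
\maketitle

\emph{Introduction.---}
Spin squeezing allows $N$ spins to carry more Fisher information about a phase than the standard quantum limit (SQL), $F=N$~\cite{Kitagawa,Wineland}.
One-axis twisting by cavity-mediated exchange has now been observed in a solid~\cite{Fukumori}, where the transition frequency varies from spin to spin.
It is therefore important to know how much information survives this inhomogeneity, and whether it can be read out without addressing individual spins.

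Rey \emph{et al.} showed that the exchange gap protects entanglement generation from the inhomogeneous part of a dephasing field~\cite{Rey}.
He \emph{et al.} derived the resulting twisting Hamiltonian on the symmetric subspace by perturbation theory~\cite{He}.
Building on nonlinear squeezing parameters~\cite{Gessner}, Baamara, Sinatra, and Gessner found the large-$N$ sensitivity of quadratic readouts without local offsets, including the effect of a uniform random field~\cite{Baamara}.
Closest to our work, Li \emph{et al.}~\cite{Li} numerically optimized a common dipole--quadrupole readout for independent offsets of width $r=5$ and $10$, in units of the pair coupling.
For $N\le17$, they obtained a mean classical Fisher information (CFI) above the SQL but below the quantum Fisher information (QFI).
They left undetermined the large-$N$ scaling, the tolerable disorder, and the origin of the gap to the QFI, and they assumed that every realization is calibrated.

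Here we treat the same model analytically.
We give an observable in the family of Ref.~\cite{Li} that closes the gap as $N\to\infty$, even when $r$ grows almost as fast as $N^{5/6}$.
We then remove the calibration assumption and determine the asymptotic QFI of the resulting mixed state.
Finally, we show that longer twisting gives Heisenberg scaling with a dipole readout.
The proofs do not require the state to remain in the symmetric subspace.
This matters because the first-order probability of leaving it, of order $r^2/N$, ceases to be small at $r\sim\sqrt N$.

\emph{Disordered twisting dynamics.---}
With $\hbar$ and the coupling $\chi$ set to one, the Hamiltonian of Ref.~\cite{Li} is
\begin{equation}
 H=-S_+S_-+\sum_{i=1}^N\delta_i s_z^{i},
\end{equation}
where $\bm S=\sum_i\bm s^i$ is the sum of $N$ spin-$1/2$ operators.
The offsets $\delta_i$ are independent centered Gaussians of variance $r^2>0$.
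The initial state $\Psi_{\rm init}$ is polarized along $x$.

Let $J=N/2$, $\mu=N^{-1}\sum_i\delta_i$, and $d_i=\delta_i-\mu$.
The mean offset $\mu$ is Gaussian with variance $r^2/N$ and is independent of $d=(d_i)$.
We use $S_+S_-=\bm S^2-S_z^2+S_z$ and absorb the known rotation $e^{itS_z}$ into the control rotation introduced below.
Up to a phase, the prepared state is then
\begin{equation}
 \begin{gathered}
 \psi=e^{-it(S_z^2+\mu S_z)}e^{-ith}\Psi_{\rm init},\\
 h=\Delta+\sum_i d_is_z^i,\qquad \Delta=J(J+1)-\bm S^2 .
 \end{gathered}
 \label{eq:state}
\end{equation}
Since $S_z$ is conserved, its distribution remains binomial, with $\langle S_z\rangle=0$ and $\langle S_z^2\rangle=N/4$.

In all asymptotic statements, $r\le N^\beta$ for a fixed $\beta<1$, and $r_*=\max(r,\sqrt N)$.
We call a quantity negligible if it decays faster than every power of $N$.
A realization is typical if $\max_i|\delta_i|\le r\ln N$, $|\mu|\le rN^{-1/2}\ln N$, and $|\sum_i\delta_i^3|\le r^3\sqrt N\ln^4N$.
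Gaussian tail bounds, together with Hoeffding's inequality for the signs of the $\delta_i$, show that atypical realizations have negligible probability.
Their contribution to each average below is thus negligible.
We write $X=\Ot(Y)$ if $\|X\|\le C_\kappa N^\kappa Y$ for every $\kappa>0$, uniformly in $r$, $t$, and typical realizations.
The symbol $\simeq$ means that the ratio of the two sides tends to one.

Our central estimate describes how collective spin operators act on $\psi$.
Define the commuting operators $x=t(2S_z+\mu)$ and $q=[\bm S^2/J(J+1)]^{1/2}$.
For every $t\ge0$,
\begin{gather}
 S_\pm\psi=e^{-it}e^{\pm ix}(J\pm S_z)\,q\,\psi+\Ot(N\epsilon_t),
 \label{eq:key}\\
 \epsilon_t=\frac{r_*^3}{N^3}+t\left(\frac{r_*^2}{N^{3/2}}+\frac{r_*^5}{N^4}\right).
 \label{eq:eps}
\end{gather}
Moreover, up to negligible parts, $\psi$ and the remainder lie in a spectral subspace on which
\begin{equation}
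 S_z=\Ot(\sqrt N),\qquad 1-q=\Ot(r_*^2/N^2).
 \label{eq:window}
\end{equation}
Appendix A proves these statements.
Without disorder, Eq.~(\ref{eq:key}) holds with $q=1$ and no remainder.

\emph{Fisher information under disorder.---}
A rotation $R$, the encoding $e^{-i\theta S_z}$, and a measurement of $A'$ follow the preparation.
Neither $R$ nor $A'$ may depend on the realization.
Equivalently, the phase is generated by $G=R^\dagger S_zR$ and we measure $A=R^\dagger A'R$.
All Fisher informations are evaluated at $\theta=0$.

As in Ref.~\cite{Li}, $\bar F_C$ is the mean of the realization-wise CFI, and $\bar F_Q$ is the mean QFI maximized over a common axis.
We take the mean $\E$ over the Gaussian distribution itself.
For unrecorded offsets, the probe is the mixed state $\E|\psi\rangle\langle\psi|$.
We denote its CFI by $F_C^\mix$ and its axis-optimized QFI by $F_Q^\mix$.
Convexity gives $\bar F_C\ge F_C^\mix$.

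For any state and generator, we use the standard relations~\cite{Braunstein,Gessner}
\begin{equation}
 \frac{\langle i[G,f(A)]\rangle^2}{\operatorname{Var}f(A)}\le F_C\le F_Q[G]
 =\sup_B\frac{\langle i[G,B]\rangle^2}{\langle B^2\rangle},
 \label{eq:hierarchy}
\end{equation}
where $f$ is any real function and $B$ ranges over Hermitian operators.
Also, $F_Q[G]\le4\operatorname{Var}G$.
The QFI is a nonnegative quadratic form in the encoding axis, so its maximum is at most $F_Q[S_x]+F_Q[S_y]+F_Q[S_z]$.

\emph{Constructing a collective readout.---}
We first keep the preparation time of Ref.~\cite{Li},
\begin{equation}
 t=t_{\rm optm}=3^{1/6}N^{-2/3},
\end{equation}
and choose
\begin{equation}
 \begin{aligned}
 A&=S_y-\frac{2Nt}{3}S_z-\frac t3\{S_x,S_z\},\\
 G&=S_y\cos\vartheta+S_z\sin\vartheta,\qquad \tan\vartheta=\frac{3}{2Nt}.
 \end{aligned}
 \label{eq:readout}
\end{equation}
The use of $\{S_x,S_z\}$ to improve the readout of a disorder-free twisted state is taken from Ref.~\cite{Baamara}.

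This protocol belongs to the family searched in Ref.~\cite{Li}.
Indeed, the rotation about $x$ with $R^\dagger S_zR=G$ gives
\begin{equation}
 A'=\frac{S_y}{\sin\vartheta}+\frac{t\sqrt{N-1}}{3}
 \left(Q_{xy}\cos\vartheta-Q_{zx}\sin\vartheta\right),
\end{equation}
where $Q_{jk}=\{S_j,S_k\}/\sqrt{N-1}$.
Only three of the five components of that family appear, and their coefficients do not depend on $r$.

Now let $\beta<5/6$, so that
\begin{equation}
 \zeta=N^{-1/3}+r^2N^{-5/3}
\end{equation}
decays as a power of $N$.
With $z=r_*/N^{5/6}\le1$, Eq.~(\ref{eq:eps}) gives $\sqrt N\epsilon_t=O(z^3+z^2+z^5)=O(\zeta)$.
Equation~(\ref{eq:window}) gives $x=\Ot(N^{-1/6})$ and $1-e^{-it}q=\Ot(\zeta N^{-1/3})$.
The sum and difference of the two relations~(\ref{eq:key}) therefore yield
\begin{equation}
 \begin{aligned}
 S_x\psi&=(J\cos x)\psi+\Ot(\zeta N^{2/3}),\\
 S_y\psi&=(J\sin x-iS_z)\psi+\Ot(\zeta\sqrt N).
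 \end{aligned}
 \label{eq:SxSy}
\end{equation}
Using $\{S_x,S_z\}=2S_zS_x-iS_y$ and $2tS_z=x-\mu t$, we obtain
\begin{equation}
 \begin{aligned}
 A\psi={}&J\Big[\sin x-(x-\mu t)\frac{2+\cos x}{3}\Big]\psi\\
 &-iS_z\psi+\Ot(\zeta\sqrt N).
 \end{aligned}
\end{equation}
The coefficients in Eq.~(\ref{eq:readout}) cancel the linear and cubic terms, since $\sin x-x(2+\cos x)/3=O(|x|^5)$.
The bracket is thus $\mu t+O(|x|^5+|\mu|tx^2)$.
Both $J|x|^5=\Ot(N^{1/6})$ and $J|\mu|tx^2=\Ot(r/\sqrt N)$ fit within the remainder, the latter because $r/N\le\zeta$.
Hence
\begin{align}
 (A-J\mu t)\psi&=-iS_z\psi+\Ot(\zeta\sqrt N),\label{eq:A}\\
 (G-J\mu t)\psi&=NtS_z\psi+\Ot(\sqrt N),\label{eq:G}\\
 (S_x-J)\psi&=\Ot(N^{2/3}).\label{eq:Sx}
\end{align}
The last two lines follow directly from Eq.~(\ref{eq:SxSy}), and Eq.~(\ref{eq:G}) also holds with $S_y$ in place of $G$.

\emph{Recovered information.---}
Subtracting the number $J\mu t$ changes neither a commutator nor a variance.
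Equations~(\ref{eq:A}) and (\ref{eq:G}) then give
\begin{align}
 \langle i[G,A]\rangle
 &=-2\operatorname{Im}\langle(G-J\mu t)\psi|(A-J\mu t)\psi\rangle\nonumber\\
 &=\tfrac12N^2t\,[1+\Ot(\zeta)],\label{eq:slope}\\
 \operatorname{Var}A&=\tfrac14N\,[1+\Ot(\zeta)].
\end{align}
By Eq.~(\ref{eq:hierarchy}), $F_C\ge N^3t^2[1-\Ot(\zeta)]$ for every typical realization.

For the upper bound, Eq.~(\ref{eq:G}) gives $4\operatorname{Var}S_y=N^3t^2[1+\Ot(N^{-1/3})]$.
In addition, $\operatorname{Var}S_x=\Ot(N^{4/3})$ and $\operatorname{Var}S_z=N/4$.
No axis therefore has a QFI above $N^3t^2[1+\Ot(N^{-1/3})]$.
We conclude that, for $r\le N^\beta$ with $\beta<5/6$,
\begin{equation}
 \bar F_C\simeq\bar F_Q\simeq3^{1/3}N^{5/3},
 \label{eq:main}
\end{equation}
with relative errors $\Ot(\zeta)$.

Both bounds hold realization by realization.
At leading order, nothing is gained by adapting the axis to the disorder or by allowing arbitrary site-resolved measurements.
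In particular, the ratio $\bar F_C/\bar F_Q$ tends to one at the two disorder strengths of Ref.~\cite{Li}.
For comparison, the best moment-based dipole readout reaches only two thirds of Eq.~(\ref{eq:main}), even without disorder~\cite{Baamara}.

A gain over the SQL persists at still larger disorder.
For $r=N^\beta$ with $5/6\le\beta<9/10$, take the dipole $A_0=S_y-NtS_z$ and the perpendicular generator $G_\perp=(NtS_y+S_z)/\sqrt{1+N^2t^2}$.
Now $\epsilon_t=O(tr^5/N^4)$ decays as a power of $N$, so Eq.~(\ref{eq:key}) gives
$\langle i[G_\perp,A_0]\rangle=\sqrt{1+N^2t^2}\,\langle S_x\rangle\simeq N^2t/2$.
It also gives $A_0\psi=\Ot(\sqrt N\,rt+tr^5/N^3)$.
It follows that
\begin{equation}
 \frac1{\bar F_C}\le\frac1{F_C^\mix}
 =\Ot\!\left(\frac{r^2}{N^3}+\frac{r^{10}}{N^{10}}\right)=o(1/N).
\end{equation}

\emph{Unrecorded disorder.---}
We return to $\beta<5/6$ and the readout~(\ref{eq:readout}), and now discard the realization labels.
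The slope in Eq.~(\ref{eq:slope}) is unchanged by averaging.
Equation~(\ref{eq:A}) gives $\E\langle A^2\rangle\simeq N(1+r^2t^2)/4$.
Thus $F_C^\mix\ge[1-o(1)]N^3t^2/(1+r^2t^2)$.

To bound all other measurements, we exchange part of the signal for a shift of the unknown variable $\mu$.
Similar arguments are used for dephasing during phase encoding~\cite{Escher,Macieszczak}.
Let $B$ be any Hermitian operator independent of the disorder.
Equation~(\ref{eq:state}) implies $\partial_\mu\langle B\rangle=t\langle i[S_z,B]\rangle$, so Gaussian integration by parts gives
\begin{equation}
 Nt\,\E\langle i[S_z,B]\rangle=N^2r^{-2}\,\E[\mu\langle B\rangle].
\end{equation}
For $0\le\gamma\le1$, set $v=(S_y-\gamma NtS_z-J\mu t)\psi$.
Then
\begin{equation}
 \E\langle i[S_y,B]\rangle
 =\E\operatorname{Re}\big\langle-2iv+\gamma N^2r^{-2}\mu\psi\,\big|\,B\psi\big\rangle .
\end{equation}
We apply the Cauchy--Schwarz inequality.
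The cross term in the norm of the first vector vanishes because $\langle\psi|v\rangle$ is real, which leaves
\begin{equation}
 F_Q^\mix[S_y]\le4\,\E\|v\|^2+\gamma^2N^3/r^2 .
\end{equation}
By Eq.~(\ref{eq:G}), $2\|v\|=(1-\gamma)N^{3/2}t+\Ot(\sqrt N)$.
The choice $\gamma=r^2t^2/(1+r^2t^2)$ gives
\begin{equation}
 \sqrt{F_Q^\mix[S_y]}\le\sqrt{\frac{N^3t^2}{1+r^2t^2}}+\Ot(\sqrt N).
\end{equation}
The other two axes contribute $\Ot(N^{4/3})$ to the QFI, by Eq.~(\ref{eq:Sx}).
This is of lower order, because $3-2\beta>4/3$.
The upper and lower bounds therefore meet:
\begin{equation}
 F_C^\mix\simeq F_Q^\mix\simeq
 \frac{3^{1/3}N^{5/3}}{1+3^{1/3}r^2N^{-4/3}} .
 \label{eq:mixed}
\end{equation}

Calibration is thus unnecessary for $r\ll N^{2/3}$.
For $N^{2/3}\ll r\le N^\beta$, its absence reduces the information to $N^3/r^2$.
Equation~(\ref{eq:A}) shows that knowledge of the single number $\mu$ restores Eq.~(\ref{eq:main}), since $J\mu t$ can be subtracted from each outcome.
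The right side of Eq.~(\ref{eq:mixed}) agrees with the moment-based sensitivity of Ref.~\cite{Baamara} for a uniform random field of variance $r^2/N$.
What is new is that it holds for independent local offsets and that no measurement exceeds it.

\emph{Heisenberg scaling.---}
At $t=\pi/2$, ideal twisting produces a cat state~\cite{Molmer}, for which parity is a natural readout~\cite{Bollinger}.
We measure the dipole $A=S_z$ and evaluate $\Pi=e^{i\pi(S_z-J)}=\pm1$ from its outcome.
Write the equatorial generators as $G_\alpha=\frac12e^{-i(\pi J+\alpha)}S_++{\rm H.c.}$, and encode with $G_0$.
The encoding and readout axes are perpendicular, so this is a rank-1 protocol in the sense of Ref.~\cite{Li}.

At any time, Eqs.~(\ref{eq:key}) and (\ref{eq:window}) imply
\begin{equation}
 \begin{gathered}
 S_\pm\psi=Je^{-it}e^{\pm ix}\psi+\Ot(\mathcal E_t),\\
 \mathcal E_t=\sqrt N+r_*^2/N+N\epsilon_t .
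 \end{gathered}
 \label{eq:coarse}
\end{equation}
For bounded $t$ and $\beta<3/4$, the remainder is $o(N)$.
At $t=\pi/2$, we then have
\begin{equation}
 G_\alpha\psi=-iJ\cos(\pi\mu/2-\alpha)\,\Pi\psi+o(N).
\end{equation}
Hence $\langle i[G_0,\Pi]\rangle=-N\cos(\pi\mu/2)+o(N)$, while $\operatorname{Var}\Pi\le1$.
Conversely, an axis with azimuth $\pi J+\alpha$ has mean QFI at most $N^2\,\E\cos^2(\pi\mu/2-\alpha)+o(N^2)$, which is largest at $\alpha=0$.
The Gaussian averages give
\begin{gather}
 \bar F_C\simeq\bar F_Q\simeq\frac{N^2}{2}\left(1+e^{-\pi^2r^2/(2N)}\right),
 \label{eq:cat}\\
 F_C^\mix\ge N^2e^{-\pi^2r^2/(4N)}-o(N^2).
 \label{eq:catmix}
\end{gather}

For weaker disorder, the same protocol admits a bound with no asymptotic remainder.
Appendix B shows that, for every $N\ge2\pi r^2$,
\begin{equation}
 \bar F_C\ge F_C^\mix\ge N^2e^{-\pi^2r^2/(4N)}\left(1-\frac{2\pi r^2}{N}\right)^{2}.
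 \label{eq:finite}
\end{equation}
The right side exceeds $0.66N^2$ at $r=5$, $N=10^3$, and $0.85N^2$ at $r=10$, $N=10^4$.

The scale $r\sim\sqrt N$ in Eq.~(\ref{eq:catmix}) is sharp.
Appendix C proves that, at any preparation time,
\begin{equation}
 \sqrt{F_Q^\mix}\le N^{3/2}/r+\Ot(\mathcal E_t).
 \label{eq:ceiling}
\end{equation}
For bounded times and $\beta<3/4$, Heisenberg scaling with unrecorded offsets is therefore attainable if and only if $r=O(\sqrt N)$.
With recorded offsets, Eq.~(\ref{eq:cat}) retains at least half of the Heisenberg limit over this whole range.

\emph{Discussion.---}
One fixed collective observable asymptotically recovers all the phase information in a frequency-disordered squeezed state, whether or not the offsets are recorded.
Equations~(\ref{eq:main}) and (\ref{eq:mixed}) are attained through the mean and variance of $A$ alone.
They therefore need no model of the full outcome distribution, and they survive independent additive detection noise of variance $o(N)$ in $A$.
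The parity protocol, in contrast, requires single-spin resolution.

Apart from Eq.~(\ref{eq:finite}), our results are asymptotic, and we do not claim to improve the optimized values of Ref.~\cite{Li} at $N\le17$.
We have not proved that the exponents $5/6$, $3/4$, and $9/10$ are optimal.
We conjecture that the first two are, because the term $tr_*^2/N^{3/2}$ in Eq.~(\ref{eq:eps}) includes the fluctuations of a conserved quantity.
Such fluctuations are known to limit squeezing in thermal systems~\cite{Sinatra,Block}.
Our upper bounds concern the pulse-free preparation of Ref.~\cite{Li}; a spin echo would cancel $\mu$~\cite{He}.
Dissipation, disorder during encoding, and the implementation of $A$ lie outside the model.

\section*{End Matter}

\emph{Appendix A: Proof of the central estimate.---}
We compare the dynamics in neighboring sectors of $S_z$.
Their Hamiltonians differ by a conserved term, an oscillating term, and a small remainder.

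(i) \emph{Operator bounds.}
For a real vector $a$ with $\sum_ia_i=0$, define $\bm L[a]=\sum_ia_i\bm s^i$, $Z[a]=L_z[a]$, and $|a|=\max_i|a_i|$.
In terms of the singlet projectors $P_{ij}=\frac14-\bm s^i\cdot\bm s^j$,
\begin{gather*}
 \Delta=\sum_{i\ne j}P_{ij},\qquad
 \bm L[a]\cdot\bm S=-\sum_{i\ne j}a_iP_{ij},\\
 \bm L[a]^2=\frac12\sum_ia_i^2-\sum_{i\ne j}a_ia_jP_{ij}.
\end{gather*}
Consequently,
\begin{equation}
 \pm\bm L[a]\cdot\bm S\le|a|\Delta,\qquad
 \bm L[a]^2\le|a|^2(J+\Delta).
 \label{eq:op}
\end{equation}
The scalar $\bm L[a]\cdot\bm S$ conserves the total spin $S$.
Each component of $\bm L[a]$ changes $S$ by at most one, and hence changes $\Delta$ by at most $N$.
For typical realizations, $|d|=\Ot(r_*)$ and
\begin{equation}
 \sum_id_i^3=\sum_i(\delta_i^3-3\mu\delta_i^2)+2N\mu^3=\Ot(r_*^3\sqrt N).
 \label{eq:third}
\end{equation}

(ii) \emph{Confinement by the gap.}
Let $\Lambda=\Delta+r_*^2$.
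Its eigenvalues for neighboring $S$ differ by at most a factor of two.
Splitting $Z[d]$ according to the change in $S$ and using Eq.~(\ref{eq:op}), we find, for any vector $\xi$ and integer $k\ge0$,
\begin{align*}
 \|\Lambda^kZ[d]\xi\|&\le3\cdot2^k|d|\,\|\Lambda^{k+1/2}\xi\|\\
 &\le\tfrac12\|\Lambda^{k+1}\xi\|+C_k|d|^2\|\Lambda^k\xi\|.
\end{align*}
Since $\Lambda=h+r_*^2-Z[d]$, this implies
\[
 \|\Lambda^{k+1}\xi\|\le2\|\Lambda^k(h+r_*^2)\xi\|+2C_k|d|^2\|\Lambda^k\xi\|.
\]
Induction gives
\[
 \|\Lambda^k\xi\|\le C_k'\sum_{j=0}^k|d|^{2(k-j)}\|(h+r_*^2)^j\xi\|,
\]
and the right side is invariant under $\xi\to e^{-ith}\xi$.
If $\xi$ is a unit vector with $S=J$, then $j$ applications of $h$ reach only $\Delta\le jN$, so $(h+r_*^2)^j\xi=\Ot(r_*^{2j})$.
Thus $\Lambda^ke^{-ith}\xi=\Ot(r_*^{2k})$ for each $k$ and all $t$.

By Markov's inequality, the part of $e^{-ith}\xi$ with $\Delta>N^\kappa r_*^2$ is negligible for every $\kappa>0$.
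Each operator applied to such vectors below has polynomially bounded norm and changes $S$ by a bounded amount.
We may therefore evaluate all operator estimates with $\Delta=\Ot(r_*^2)$ and $J-S\le\Delta/J=o(N)$.
The binomial tails likewise let us restrict the eigenvalue $m$ of $S_z$ to $|m|=O(\sqrt N\ln N)$.
This proves Eq.~(\ref{eq:window}), and Eq.~(\ref{eq:op}) becomes
\begin{equation}
 \bm L[a]=\Ot(|a|r_*),\qquad \bm L[a]\cdot\bm S=\Ot(|a|r_*^2).
 \label{eq:count}
\end{equation}

(iii) \emph{Sectors of $S_z$.}
Decompose the Hilbert space as $\bigoplus_S\mathbb C^{2S+1}\otimes\mathcal M_S$, with the standard basis $|S,m\rangle$ in the first factor.
A state is then a list of components $\psi_m$ in the common space $\bigoplus_S\mathcal M_S$.
An operator $O$ commuting with $S_z$ acts on component $m$ as an operator $O_m$, which we set to zero for $S<|m|$.
If the unit vector $\Omega$ spans $\mathcal M_J$, then
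\begin{equation}
 \psi_m=c_me^{-it(m^2+\mu m)}\varphi_m,\qquad \varphi_m=e^{-ith_m}\Omega,
 \label{eq:sector}
\end{equation}
with $c_m=2^{-J}\binom{N}{J+m}^{1/2}$.

The Wigner--Eckart theorem gives
\[
 Z_m[a]=mD[a]+T_m[a],\qquad D[a]=\frac{\bm L[a]\cdot\bm S}{S(S+1)} .
\]
Here $D[a]$ is independent of $m$.
The operator $T_m[a]$ connects only neighboring spins $S$ and $S-1$, and that block depends on $m$ only through the factor $\sqrt{S^2-m^2}$.
By Eq.~(\ref{eq:count}), $D[a]=\Ot(|a|r_*^2/N^2)$ and $T_m[a]=\Ot(|a|r_*)$.
Under $m\to m+1$, the square root changes by a relative amount $\Ot(N^{-3/2})$.
Therefore
\begin{equation}
 \begin{aligned}
 W\equiv h_{m+1}-h_m&=D[d]+\Ot(r_*^2/N^{3/2})\\
 &=\Ot(r_*^3/N^2).
 \end{aligned}
 \label{eq:W}
\end{equation}

(iv) \emph{The conserved term.}
From now on, let $a_i=d_i^2-N^{-1}\sum_jd_j^2$, so that $|a|=\Ot(r_*^2)$.
Using $[Z[d],s_+^is_-^j]=(d_i-d_j)s_+^is_-^j$, we find
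\[
 Y\equiv[\Delta,Z[a]]=\sum_{i,j}(a_i-a_j)s_+^is_-^j
 =2\big[Z[d],\bm L[d]\cdot\bm S\big].
\]
Hence $K=\bm L[d]\cdot\bm S-\frac12Z[a]$ commutes with $h$.
It is a combination of the known integrals of the pairing model~\cite{Cambiaggio}.
Conservation and Eq.~(\ref{eq:op}) at $\Delta=0$ give
\[
 \|K_m\varphi_m\|=\tfrac12\|Z_m[a]\Omega\|=\Ot(r_*^2\sqrt N).
\]
We also have the identity $J(J+1)D[d]=K+\frac12Z[a]+\Delta D[d]$, whose last term is $\Ot(r_*^5/N^2)$.
With $\omega=r_*^2/N^{3/2}+r_*^5/N^4$, Eq.~(\ref{eq:W}) becomes
\begin{equation}
 W\varphi_m=\frac{Z_m[a]\,\varphi_m}{2J(J+1)}+\Ot(\omega).
 \label{eq:W2}
\end{equation}

(v) \emph{The oscillating term.}
We next show that $Z[a]$ is nearly a commutator with $h$.
The double commutator $[\Delta,Y]$ removes the part of $Z_m[a]$ diagonal in $S$.
It multiplies the block between $S$ and $S-1$ by $(2S)^2=N^2+\Ot(r_*^2)$.
Since $T_m[a]=\Ot(r_*^3)$ and $N^2mD[a]=\Ot(r_*^4\sqrt N)$,
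\[
 [\Delta,Y]=N^2Z[a]+\Ot(r_*^5).
\]
For the other part of $[h,Y]$, write $d_ia_i=\bar b+b_i$ with $\sum_ib_i=0$.
Then $|b|=\Ot(r_*^3)$, and Eq.~(\ref{eq:third}) gives $\bar b=\Ot(r_*^3/\sqrt N)$.
Expanding the product gives
\begin{align*}
 [Z[d],Y]={}&\sum_{i,j}(d_i-d_j)(a_i-a_j)s_+^is_-^j\\
 ={}&2\bar bS_+S_-+2\bm L[b]\cdot\bm S-2Z[b](S_z-1)\\
 &-L_+[d]L_-[a]-L_+[a]L_-[d].
\end{align*}
The first term is $\Ot(r_*^3N^{3/2})$, and each of the others is $\Ot(r_*^5)$ by Eq.~(\ref{eq:count}).
Both sizes are at most $N^4\omega$.

Define $X=Y_m/[2N^2J(J+1)]$.
Because $Y=\Ot(Nr_*^3)$, we have $X=\Ot(r_*^3/N^3)$.
Equation~(\ref{eq:W2}) now reads
\begin{equation}
 W\varphi_m=[h_m,X]\varphi_m+\Ot(\omega).
\end{equation}

(vi) \emph{Comparison of neighboring sectors.}
The vector $(1-X)\varphi_m$ nearly solves the Schr\"odinger equation of sector $m+1$:
\begin{align*}
 &(i\partial_t-h_{m+1})(1-X)\varphi_m\\
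 &\qquad=\big([h_m,X]-W+WX\big)\varphi_m=\Ot(\omega).
\end{align*}
Here we used $WX=\Ot(r_*^6/N^5)$ and $r_*\le N$.
Duhamel's formula, with boundary terms $X\Omega$ and $X\varphi_m$, gives
\begin{equation}
 \varphi_{m+1}-\varphi_m=\Ot(r_*^3/N^3+t\omega)=\Ot(\epsilon_t).
 \label{eq:Lip}
\end{equation}

Finally, $(S_+\psi)_m=w_{m-1}\psi_{m-1}$ and $(S_-\psi)_m=w_m\psi_{m+1}$, where $w_m^2=J(J+1)-m(m+1)-\Delta$.
At $\Delta=0$, one has $w_{m-1}c_{m-1}=(J+m)c_m$ and $w_mc_{m+1}=(J-m)c_m$.
Restoring $\Delta$ multiplies these quantities by $q+\Ot(r_*^2/N^3)$.
The phases of $\psi_{m\mp1}$ and $\psi_m$ in Eq.~(\ref{eq:sector}) differ by the factor $e^{-it}e^{\pm it(2m+\mu)}$.
Equation~(\ref{eq:Lip}) thus gives component $m$ of Eq.~(\ref{eq:key}) with error $c_m\Ot(N\epsilon_t)$.
Summing the squared errors with $\sum_mc_m^2=1$ completes the proof.

\emph{Appendix B: Finite-size bound.---}
Let $\langle\cdot\rangle_h$ denote expectation values in $e^{-ith}\Psi_{\rm init}$, and let $\|d\|^2=\sum_id_i^2$.
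Fix a Cartesian component $k$ and set $u_i=\langle s_k^i\rangle_h$, with mean $\bar u$ over sites.
The operator $s_k^i-s_k^j$ has norm one and connects the singlet only to the triplets.
Hence $(u_i-u_j)^2\le4\langle P_{ij}\rangle_h$, and
\[
 \sum_i(u_i-\bar u)^2=\frac1{2N}\sum_{i,j}(u_i-u_j)^2\le\frac{2\langle\Delta\rangle_h}{N}.
\]
The Cauchy--Schwarz inequality gives $|\langle L_k[d]\rangle_h|\le\|d\|\sqrt{2\langle\Delta\rangle_h/N}$.
Energy conservation gives $\langle\Delta\rangle_h=-\langle L_z[d]\rangle_h$, so $\langle\Delta\rangle_h\le2\|d\|^2/N$.
Therefore
\[
 |\partial_t\langle S_x\rangle_h|=|\langle L_y[d]\rangle_h|\le2\|d\|^2/N .
\]
Since $\E\|d\|^2\le Nr^2$, at $t=\pi/2$ we have $\E\langle S_x\rangle_h\ge J-\pi r^2$.

For $U=e^{-i\pi S_z^2/2}$, the relation $U^\dagger S_+U=iS_+e^{i\pi S_z}$ implies $U^\dagger G_0U=iS_x\Pi$.
It follows that $U^\dagger i[G_0,\Pi]U=-2S_x$, and so
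\[
 \langle i[G_0,\Pi]\rangle=-2\langle S_x\rangle_h\cos\frac{\pi\mu}2
 +2\langle S_y\rangle_h\sin\frac{\pi\mu}2 .
\]
Because $\mu$ and $d$ are independent, the mean slope is $-2e^{-\pi^2r^2/(8N)}\,\E\langle S_x\rangle_h$.
Equation~(\ref{eq:hierarchy}) with $\operatorname{Var}\Pi\le1$ proves Eq.~(\ref{eq:finite}).

\emph{Appendix C: Upper bound at arbitrary time.---}
We write $\psi^\mu$ to display the dependence on $\mu$, whose Gaussian density is $p(\mu)$.
Equation~(\ref{eq:coarse}) can be rewritten as
\[
 S_\pm\psi^\mu=Je^{-it}e^{\pm it\mu}\psi^{\mu\mp2}+\Ot(\mathcal E_t).
\]
Let $B$ be Hermitian with $\E\langle B^2\rangle=1$, and let $\E_d$ denote the average over $d$ alone.
Define $g(\mu)=e^{it\mu}\,\E_d\langle\psi^{\mu+1}|B|\psi^{\mu-1}\rangle$ and $p_\pm(\mu)=p(\mu\pm1)$.
Then
\begin{align*}
 \E\langle[S_+,B]\rangle
 &=J\,\E[g(\mu+1)-g(\mu-1)]+\Ot(\mathcal E_t)\\
 &=J\int(p_--p_+)\,g\,d\mu+\Ot(\mathcal E_t).
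\end{align*}
For either sign, $|g(\mu)|^2\le\E_d\|B\psi^{\mu\pm1}\|^2$, so $\int p_\pm|g|^2d\mu\le1$.
Also,
\[
 \int(\sqrt{p_-}-\sqrt{p_+})^2d\mu=2\big(1-e^{-N/(2r^2)}\big)\le N/r^2 .
\]
We factor $p_--p_+=(\sqrt{p_-}-\sqrt{p_+})(\sqrt{p_-}+\sqrt{p_+})$ and apply the Cauchy--Schwarz inequality, obtaining
\[
 |\E\langle[S_+,B]\rangle|\le N^{3/2}/r+\Ot(\mathcal E_t).
\]
The left side bounds $|\E\langle[G_\alpha,B]\rangle|$ for every $\alpha$.
A $z$ component of the generator adds at most $\sqrt N$.
The supremum over $B$ in Eq.~(\ref{eq:hierarchy}) gives Eq.~(\ref{eq:ceiling}).

\end{document}
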